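# Gluing ample divisors by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Biran's gluing theorem for ample and nef divisors on rational surfaces, including its strong form, in which the first surface is fixed and may be special. The proof consists of reading off the lowest term of a determinant and applying the Nakai–Moishezon criterion. It needs no patchworking, no cohomology, no family of surfaces and no perturbation of the divisors. We close by comparing it with the proofs by degeneration.

## 1. Introduction

The purpose of this paper is to deduce Biran's gluing theorem from an elementary fact about polynomials in two variables.

We work over $\mathbb C$. The only substantial result we quote is the Nakai–Moishezon criterion [Ha, Theorem V.1.10], in the following form.

> **(NM)** A divisor $F$ on a smooth projective surface is ample (resp. nef) if and only if $F\cdot F$ and all the numbers $F\cdot\Gamma$, for $\Gamma$ an irreducible curve, are positive (resp. non-negative).

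As in [Bi1], $F$ is called nef if, for some ample $H$, the divisors $H+lF$ are ample for all $l>0$. The nef half of (NM) follows by applying the ample half to $H+lF$.

Roughly speaking, the gluing theorem says that ampleness survives when one blown-up point of weight $m$ is traded for $k$ points of weights $\alpha_1,\dots,\alpha_k$, provided that $(m;\alpha_1,\dots,\alpha_k)$ is nef on a blow-up of the plane. Biran [Bi1, Bi2] used it to estimate multipoint Seshadri constants in the direction of Nagata's conjecture. That conjecture has recently been proved ([OAI1]; see also [It2]). It concerns equal weights at very general points, whereas the gluing theorem allows arbitrary weights and special points.

The proof in [Bi1] constructs irreducible curves by Shustin's version of Viro's patchworking. Roé [Ro] obtained a related inequality between Seshadri constants. Roé and Ross [R-R] proved such inequalities for cycles of any dimension by degeneration to the normal cone, which is the shortest earlier route known to us. The chain of inequalities (4) below is modelled on theirs. Our contribution is to obtain it from one identity between determinants, with no degeneration to construct.

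The tool is the passage from a space of polynomials to the span of their lowest homogeneous parts, studied by de Boor and Ron [dB-R]. Section 2 states the theorem, Section 3 proves it, and Section 4 compares the proof with earlier ones.

## 2. Main results

We keep the terminology of [Bi1]. A *simple rational surface* is a blow-up $\Theta:S\to\mathbb CP^2$ at $n\ge0$ distinct points $p_1,\dots,p_n$. Its exceptional curves are $E_1^S,\dots,E_n^S$, their union is $\Sigma^S$, and $L^S$ is the pull-back of a line. A vector $(d;\alpha_1,\dots,\alpha_k)\in\mathbb Z_+\times\mathbb Z_{\ge0}^k$ is *ample* (resp. *nef*) if $dL^V-\sum\alpha_jE_j^V$ has this property on at least one simple rational surface $V$. We then say that $V$ *realizes* the vector.

The two statements below are Theorems 2.A and 2.B of [Bi1].

**Theorem 2.A.** *Suppose that $(d;m_1,\dots,m_n,m)$ is ample (resp. nef) and that $(m;\alpha_1,\dots,\alpha_k)\in\mathbb Z_+^{k+1}$ is nef. Then*
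$$(d;m_1,\dots,m_n,\alpha_1,\dots,\alpha_k)$$
*is ample (resp. nef), and it is realized by the blow-up of $\mathbb CP^2$ at $n+k$ very general points.*

Here *very general* means outside a countable union of proper subvarieties of the space of configurations. Such configurations exist because $\mathbb C$ is uncountable.

In the strong form the points $p_1,\dots,p_n$ are arbitrary and do not move. We include the nef case, and we do not need the hypothesis $p\notin\operatorname{Supp}D$ of [Bi1].

**Theorem 2.B.** *Let $S$ be a simple rational surface and $D$ a divisor on $S$. Let $\pi_p:\widetilde S_p\to S$ be the blow-up at a point $p\notin\Sigma^S$, with exceptional curve $E$. Assume that $\pi_p^*D-mE$ is ample (resp. nef) and that $(m;\alpha_1,\dots,\alpha_k)\in\mathbb Z_+^{k+1}$ is nef. If $\pi:\widetilde S\to S$ is the blow-up at very general points $q_1,\dots,q_k\in S\setminus(\Sigma^S\cup\operatorname{Supp}D)$, with exceptional curves $E_1,\dots,E_k$, then*
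$$\widetilde D=\pi^*D-\sum_{j=1}^k\alpha_jE_j$$
*is ample (resp. nef).*

Both theorems are proved in Section 3.2.

## 3. Splitting curves on rational surfaces

Rather than glue two curves into one, we start from a curve $f=0$ on which ampleness is to be tested and produce two curves, $g=0$ and $h=0$. Each hypothesis of the theorem will be applied to one of them.

Write $z=(x,y)$. For $\beta\in\mathbb Z_{\ge0}^2$, let $\partial^\beta$ be the corresponding partial derivative and $|\beta|$ its order. Thus $\operatorname{mult}_qf\ge\mu$ means that $\partial^\beta f(q)=0$ whenever $|\beta|<\mu$.

**Proposition 3.A.** *Let $W\ne0$ be a finite-dimensional subspace of $\mathbb C[x,y]$, and let $a_1,\dots,a_k\in\mathbb C^2$. There is a non-empty Zariski-open set $\mathcal U_W\subset(\mathbb C^2)^k$ with the following property. For every $(q_1,\dots,q_k)\in\mathcal U_W$ and every non-zero $f\in W$, there are non-zero polynomials $g\in\mathbb C[x,y]$ and $h\in W$ such that*
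$$\deg g\le\operatorname{mult}_0h,\qquad \operatorname{mult}_{a_j}g\ge\operatorname{mult}_{q_j}f\quad(1\le j\le k).\tag{1}$$

*Proof.* List the monomials in order of increasing degree. By Gaussian elimination, $W$ has a basis $f_1,\dots,f_N$ whose first monomials are distinct. Let $g_i$ be the lowest homogeneous part of $f_i$, of degree $\nu_i=\operatorname{mult}_0f_i$. The $g_i$ have the same distinct first monomials, so they are linearly independent. Let $h$ be an $f_i$ with $\nu_i$ maximal.

Consider the matrices
$$M(q)=\big(\partial^\beta f_i(q_j)\big),\qquad M_0=\big(\partial^\beta g_i(a_j)\big),$$
with $N$ columns indexed by $i$ and rows indexed by the pairs $(\beta,j)$. Only finitely many rows are not identically zero. Each $N\times N$ minor $\Delta(q)$ of $M(q)$ is a polynomial in $q=(q_1,\dots,q_k)$. Define $\mathcal U_W$ by removing the zero sets of those minors which do not vanish identically.

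In $\mathbb C[t,x,y]$ we have $t^{-\nu_i}f_i(tz)\equiv g_i(z)\pmod t$. Applying $\partial^\beta$ and setting $z=a_j$ gives
$$t^{|\beta|-\nu_i}\,(\partial^\beta f_i)(ta_j)\equiv\partial^\beta g_i(a_j)\pmod t .$$
The power of $t$ is a row factor times a column factor. So if $\Delta$ and $\Delta_0$ are corresponding minors of $M$ and $M_0$, then for some integer $c$
$$t^{c}\,\Delta(ta_1,\dots,ta_k)\equiv\Delta_0\pmod t.\tag{2}$$
In particular, $\Delta_0=0$ whenever $\Delta$ vanishes identically.

Now take $q\in\mathcal U_W$ and $0\ne f\in W$. In both matrices keep only the rows with $|\beta|<\operatorname{mult}_{q_j}f$. The remaining rows of $M(q)$ annihilate the coordinate vector of $f$. Their $N\times N$ minors therefore vanish at $q$, and hence identically. By (2), the remaining rows of $M_0$ have rank less than $N$, so they annihilate some $(\lambda_1,\dots,\lambda_N)\ne0$. The polynomial $g=\sum\lambda_ig_i$ is non-zero and satisfies (1). ∎

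### 3.1. From one configuration to very general ones

Let $(m;\alpha_1,\dots,\alpha_k)$ be a nef vector, realized by blowing up $a_1,\dots,a_k$. After a projective transformation we may assume that these points lie in $\mathbb C^2$. Intersect the nef divisor with itself and with the proper transform of the curve $g=0$. This gives
$$\sum_j\alpha_j^2\le m^2,\qquad \sum_j\alpha_j\operatorname{mult}_{a_j}g\le m\deg g\quad\text{for all }0\ne g\in\mathbb C[x,y].\tag{3}$$
For constant $g$ the second inequality is trivial. It is strict if the divisor is ample and $\deg g>0$.

The next lemma is needed only for the last clause of Theorem 2.A.

**Lemma 3.1.A.** *Every ample (resp. nef) vector $(m;\alpha_1,\dots,\alpha_k)$ is realized by the blow-up of $\mathbb CP^2$ at $k$ very general points.*

*Proof.* Choose the $a_j$ as above. Let $P_e$ be the space of polynomials of degree at most $e$, and take $q\in\bigcap_{e\ge1}\mathcal U_{P_e}$ with distinct entries. A plane curve $C$ of degree $e\ge 1$ has an affine equation $0\ne f\in P_e$. Proposition 3.A gives $g$ and $h$ with $\deg g\le\operatorname{mult}_0h\le e$. By (1) and (3),
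$$\sum_j\alpha_j\operatorname{mult}_{q_j}C\le\sum_j\alpha_j\operatorname{mult}_{a_j}g\le m\deg g\le me .$$
In the ample case the second inequality is strict if $\deg g>0$, and the third is strict if $\deg g=0$. The self-intersection of the divisor and its intersections with the exceptional curves do not depend on the points. Now apply (NM). ∎

### 3.2. Proofs of Theorems 2.A and 2.B

*Proof of Theorem 2.B.* Choose an affine chart $\mathbb C^2\subset\mathbb CP^2$ which contains $p_1,\dots,p_n$ and has $\Theta(p)$ as its origin. Identify $U=\mathbb C^2\setminus\{p_1,\dots,p_n\}$ with an open subset of $S$. Choose $a_1,\dots,a_k\in\mathbb C^2$ satisfying (3).

For each effective class $A=eL^S-\sum b_iE_i^S$, where $e,b_i\in\mathbb Z$, put
$$W_A=\{f\in\mathbb C[x,y]\ :\ \deg f\le e,\ \ \operatorname{mult}_{p_i}f\ge b_i\text{ for all }i\}.$$
The members of $|A|$ are exactly the divisors $C_f=\Theta^*Z_f-\sum b_iE_i^S$ with $0\ne f\in W_A$. Here $Z_f$ is the plane divisor cut out by the degree $e$ homogenization of $f$. On $U$, the divisor $C_f$ has equation $f=0$. There are only countably many classes $A$, so a very general $q=(q_1,\dots,q_k)$ lies in $U^k$ and in every $\mathcal U_{W_A}$.

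We check (NM) for such a $q$, starting with the ample case. We have $\widetilde D\cdot E_j=\alpha_j>0$, and by (3)
$$\widetilde D\cdot\widetilde D=D\cdot D-\sum_j\alpha_j^2\ \ge\ D\cdot D-m^2=(\pi_p^*D-mE)^2>0 .$$

An irreducible curve in $\widetilde S$ other than the $E_j$ is the proper transform $\widetilde C$ of a curve $C\subset S$. Write $C=C_f$ with $f\in W_A$, and let $g$ and $h\in W_A$ be given by Proposition 3.A. The effective divisor $C_h$ is linearly equivalent to $C$, so it is non-zero. Hence $\pi_p^*D-mE$ has positive intersection with its proper transform, that is, $m\operatorname{mult}_pC_h<D\cdot C_h$. Together with (1) and (3) this gives
$$\sum_j\alpha_j\operatorname{mult}_{q_j}C\ \le\ \sum_j\alpha_j\operatorname{mult}_{a_j}g\ \le\ m\deg g\ \le\ m\operatorname{mult}_pC_h\ <\ D\cdot C_h\ =\ D\cdot C.\tag{4}$$
Thus $\widetilde D\cdot\widetilde C>0$, and $\widetilde D$ is ample.

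In the nef case the same lines hold with weak inequalities in place of the strict ones. ∎

*Proof of Theorem 2.A.* Realize $(d;m_1,\dots,m_n,m)$ by blowing up $p_1,\dots,p_{n+1}$. Let $S$ be the blow-up at the first $n$ points, let $p\in S$ be the point over $p_{n+1}$, and put $D=dL^S-\sum m_iE_i^S$. Theorem 2.B yields a simple rational surface $\widetilde S$ which realizes $(d;m_1,\dots,m_n,\alpha_1,\dots,\alpha_k)$. By Lemma 3.1.A, a very general blow-up realizes it as well. ∎

**Remark.** The proof shows which configurations are allowed in Theorem 2.B. Let $K$ be the field generated by the coordinates of $p_1,\dots,p_n$. Each $W_A$ has a basis over $K$, and Gaussian elimination stays within $K$, so all the minors $\Delta$ can be taken with coefficients in $K$. It is therefore enough that the $2k$ coordinates of $q_1,\dots,q_k$ be algebraically independent over $K$.

## 4. Geometric interpretation and earlier proofs

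### 4.1. What the determinant replaces

The proof in [Bi1] passes to high multiples of perturbed divisors, so that Serre vanishing applies and irreducible members exist. It glues these members by Shustin's method. It then applies the semicontinuity theorem to a universal blow-up, and reaches the theorem in three steps of approximation.

The proofs by degeneration start by blowing up $S\times\mathbb A^1$ at $(p,0)$. The central fibre becomes $\widetilde S_p\cup\mathbb CP^2$, and the sections $t\mapsto ta_j$ meet the plane at the points $a_j$. One can then proceed in two ways.

1. Follow the curves, as in [R-R]. There, relative Hilbert schemes put the test curve in a family. One takes a flat limit and controls it by semicontinuity of multiplicities.
2. Follow the divisor. One blows up the threefold again along the $k$ sections, twists by the plane component, and checks positivity on the reducible fibre. One then invokes Grothendieck's theorem that ampleness is open in proper families [Laz, Theorem 1.2.17]. Since $(m;\alpha_1,\dots,\alpha_k)$ is only nef, the divisor must first be perturbed, and the nef case needs a limit.

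We recall the journal version [Bi2] as using a degeneration of this kind, but we have not been able to consult it.

In this picture, $g=0$ and $C_h$ play the roles of the two parts of a limit curve, and $\deg g\le\operatorname{mult}_0h$ is what remains of their matching along $E$. Proposition 3.A does not claim that the two curves fit together, or that they are a limit of anything. Only the inequalities (1) enter into (4), and the congruence (2) suffices to prove them. This is why the threefold, its reducible fibre and the theorems on families can all be dropped. Moreover, the strict inequality in (4) comes directly from the hypothesis, so one argument covers the ample and nef cases without perturbation.

### 4.2. Origins of the linear algebra

For plane systems all of whose base points are general, the statement of Proposition 3.A is essentially the case of empty systems in Dumnicki's splitting theorem (see [Du, Section 2]). We need it for special base points, and so have proved it for an arbitrary $W$.

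The span of the $g_i$ is the space $W_\downarrow$ of [dB-R]. Congruence (2) is a multipoint form of the familiar computation of the lowest term of a Wronskian; see [B-D].

Rescaling a basis to its initial terms is also used to bound Seshadri constants in [It1], [OAI2], [It2, Proposition 3.4] and [L-U, Lemma 1.2]. There one transfers *surjectivity* of jet maps for high multiples of the polarization, and then passes to a limit. Here we transfer *failure of injectivity* for the linear system of the test curve. As a result, no section of a multiple of $D$ ever has to be produced.

## 5. The limits of the method

The argument uses two features of the setting of [Bi1]: curves are divisors, and $\operatorname{Pic}(S)$ is countable. It proves the gluing theorem of that paper in full, but it does not recover the results of [R-R] on cycles of higher codimension.

The ground field matters little. If $\partial^\beta f(q)$ is read as the coefficient of $z^\beta$ in $f(q+z)$, the proofs hold unchanged over any uncountable algebraically closed field.

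## References

[Bi1] P. Biran, *Constructing new ample divisors out of old ones*, preliminary version, May 1997, arXiv:alg-geom/9705018.

[Bi2] P. Biran, *Constructing new ample divisors out of old ones*, Duke Math. J. 98 (1999), 113–135.

[dB-R] C. de Boor and A. Ron, *On multivariate polynomial interpolation*, Constr. Approx. 6 (1990), 287–302.

[B-D] A. Bostan and P. Dumas, *Wronskians and linear independence*, Amer. Math. Monthly 117 (2010), 722–727.

[Du] M. Dumnicki, *Quasi-homogeneous linear systems on $\mathbb P^2$ with base points of multiplicity 7, 8, 9, 10*, arXiv:0804.1213.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[It1] A. Ito, *Okounkov bodies and Seshadri constants*, Adv. Math. 241 (2013), 246–262.

[It2] A. Ito, *Nagata's conjecture and multipoint Seshadri constants via Newton–Okounkov bodies*, arXiv:2612.12634.

[L-U] A. Laface and L. Ugaglia, *Maximal multipoint Seshadri constants and non-polyhedral nef cones*, arXiv:2612.07738.

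[Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[OAI1] OpenAI, *Nagata's conjecture for plane curves*, preprint, September 2026, github.com/openai/math.

[OAI2] OpenAI, *Maximal multipoint Seshadri constants in higher dimensions*, preprint, October 2026, github.com/openai/math.

[Ro] J. Roé, *A relation between one-point and multi-point Seshadri constants*, J. Algebra 274 (2004), 643–651.

[R-R] J. Roé and J. Ross, *An inequality between multipoint Seshadri constants*, Geom. Dedicata 140 (2009), 175–181; arXiv:0804.1662.
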